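\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ta}{\tau_{\rm ant}}
\newcommand{\ti}{\tau_{\rm int}}
\newcommand{\ts}{\tau_{\rm stim}}
\newcommand{\tm}{\tau_{\rm max}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Fluctuation-response Relations Set the Limits of Anticipation in Neural Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow inhibitory feedback allows a neural field to run ahead of a moving stimulus. For weak stimuli, a few-mode theory gives the anticipation time as $\ta=\ts\ti\lambda$, which grows without limit as the stimulus is weakened. We derive its exact form, for stimuli of any strength, in fields with spike-frequency adaptation, synaptic depression or an inhibitory feedback loop. We prove that stable tracking of slow stimuli requires $\ta<\ti+2\sqrt{\ti\ts}$, and that positional fluctuations diverge at least quadratically as this limit is approached. Both bounds have optimal constants. For arbitrary translationally invariant fields, we also give a fluctuation-response relation that holds at any stimulus strength, speed and noise level. It shows that a statistically efficient readout of position cannot anticipate.
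\end{abstract}

\maketitle

\section{Introduction}

A fluctuation-response relation (FRR) predicts how a system reacts to a force from the way it moves under noise alone. Such relations were first found near thermal equilibrium. They were later extended to driven steady states \cite{Agarwal,Prost}, and to inequalities that limit the response available at a given level of fluctuations \cite{Dechant}.

Neural fields encode a continuous variable by the position of a bump of activity \cite{Amari}. When the variable changes, the bump may lead it. Thalamic head-direction cells of the rat, for example, lead the head by about 25 ms \cite{Blair}. In models, a lead can be produced by spike-frequency adaptation (SFA) \cite{Mi}, short-term synaptic depression (STD) \cite{FungSTD} or an inhibitory feedback loop (IFL) \cite{Zhang}.

Fung, Wong, Mao and Wu \cite{FWMW} described all three mechanisms by the FRR
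\begin{equation}
\ta=\ts\,\ti\,\lambda .\label{old}
\end{equation}
Here $\ts$ is inversely proportional to the stimulus strength, $\ti$ is the time scale of the feedback, and $\lambda$ is the drift eigenvalue of the free bump, which also controls its fluctuations. Their derivation retains a few distortion modes and assumes a weak and slow stimulus. Taken literally, Eq.~(\ref{old}) offers any amount of anticipation when $\lambda>0$, although their simulations showed that tracking can fail for very weak stimuli.

The failure has been studied mainly for a single layer with SFA. Li, Chu and Wu \cite{Li} located an oscillatory instability using a Gaussian ansatz. Within that approximation, their Eqs.~(58) and (66) imply $\ta<\ti$. The same instability has been analyzed for step-like gains \cite{Folias}, for cosine couplings \cite{EFK}, and for weak adaptation with weak input \cite{Park}. Other studies treat the wandering of free bumps \cite{KF,Seeholzer} and the accumulation of leads along feedforward chains \cite{Emina}. To our knowledge, no limit on anticipation has been established for the full field equations across these mechanisms.

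In this paper we obtain such a limit. We first compute $\ta$ exactly at any stimulus strength. We then prove, for all three mechanisms and any number of symmetrically coupled layers, that stable tracking of a slow stimulus under weak noise obeys
\begin{equation}
\ta\le\ti+2\tau_0-\sqrt{\frac{2\tau_0}{\mathcal F\av{\delta z^2}}},\qquad \tau_0\equiv\sqrt{\ti\ts}.\label{main}
\end{equation}
Here $\av{\delta z^2}$ is the variance of the decoded position, and $\mathcal F$ is the rate at which the input supplies Fisher information. Neither factor of 2 can be improved. In particular, two coupled layers can anticipate by much more than $\ti$, whereas a single layer with one adaptation current cannot. Finally, we derive an FRR that needs no small parameter, and a sum rule that holds near the onset of spontaneous motion.

\section{General Framework}

Let $X(x,t)$ collect the exposed and inhibitory variables of a field on a line or a ring. The dynamics is
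\begin{equation}
\partial_tX=F[X]+I^{\rm ext}\big(x-z_I(t)\big)+\text{noise},\label{dyn}
\end{equation}
where $F$ commutes with the translations $(T_aX)(x)=X(x-a)$. A readout is a functional $z[X]$ that increases by $a$ under $T_a$.

For $z_I=vt$, a tracking state is a state that is stationary in the frame of the stimulus. If $s(v)$ is its mean lead $\av{z}-z_I$, we define
\begin{equation}
\ta\equiv ds/dv .
\end{equation}
With inversion symmetry, the value at $v=0$ is the speed-independent anticipation time $\lim_{v\to0}s/v$ of Ref.~\cite{FWMW}. We mean this value except in Secs.~\ref{sec:exact} and \ref{sec:sum}. A noiseless state is called stable if the spectrum of its linearization lies in the open left half-plane.

Primes on profiles denote $\partial_x$. We write $(\varphi,\psi)=\int\varphi\psi\,dx$, summed over layers if there are several.

\section{Example Models}

In each model the firing rate is $r[u]=f(u)/\mathcal N[u]$. The normalization $\mathcal N$ is a positive functional, invariant under translation and inversion. The coupling $J$ is any bounded, even convolution kernel, and the input $I$ is smooth and even.

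We consider a smooth, even bump held by the stimulus at rest. Its gain $g(x)=f'(u(x))/\mathcal N$ is taken to be positive, bounded and integrable. The models of Ref.~\cite{FWMW} have Gaussian $J$ and $I$, $f(u)=u^2$ for $u>0$, and $\mathcal N=1+\nu\int u^2dx$.

\subsection{Spike-frequency Adaptation}

Allowing several adaptation currents of strengths $\gamma_n>0$, we take
\begin{equation}
\tau_s\partial_tu=-u+Jr-\sum_np_n+I,\qquad \tau_n\partial_tp_n=-p_n+\gamma_nu .
\end{equation}
The output of the layer is $q\equiv r$.

\subsection{Short-term Synaptic Depression}

With $p$ the fraction of available synaptic resources, and $\tau_d>\tau_s$,
\begin{equation}
\tau_s\partial_tu=-u+J(pr)+I,\qquad \tau_d\partial_tp=1-p-\tau_d\beta pr .
\end{equation}
The output is $q\equiv pr$.

\subsection{Inhibitory Feedback Loop}

With $r_u=r[u]$, $r_p=r[p]$ and $J_{\rm fb}<0<J_{\rm ff}$,
\begin{equation}
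\tau_s\partial_tu=-u+Jr_u+J_{\rm fb}Jr_p+I,\qquad
\tau_p\partial_tp=-p+Jr_p+J_{\rm ff}Jr_u .
\end{equation}
The output is $q\equiv r_u$. We assume that the hidden layer is stable against odd perturbations when $u$ is held fixed. This is automatic in the Gaussian model.

\section{Translational Invariance and Reciprocity}

A small displacement of the stimulus excites only odd perturbations. Consider those with time dependence $e^{\sigma t}$, and eliminate all variables except the output. As derived in Appendix~\ref{app:rec}, each model gives
\begin{equation}
Z(\sigma)\,\delta q=\delta I,\qquad
Z(\sigma)=K+\sigma B-\sum_n\frac{\sigma\tau_n}{1+\sigma\tau_n}\,C_n .\label{Z}
\end{equation}
The operators $K$, $B$ and $C_n$ are symmetric, with $B>0$ and $C_n\ge0$, and the times $\tau_n$ are positive. The operators need not commute. No mode has been discarded.

We call a field with this property \emph{reciprocal}. The structure is akin to that of skew-gradient reaction-diffusion systems \cite{Yanagida}. Exposed layers of any of the three types may be joined by even couplings $J_{ij}=J_{ji}$ acting on their outputs. Such couplings enter only $K$, so the combined field is again reciprocal.

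Displacing both the stimulus and the bump produces another stationary state. Hence
\begin{equation}
Kq'=I'\label{ward}
\end{equation}
at every stimulus strength. From the stationary profile we form the numbers
\begin{equation}
k=(q',I'),\quad b=(q',Bq'),\quad c_n=(q',C_nq'),\quad w=\sum_nc_n\tau_n ,
\end{equation}
and define
\begin{equation}
\ts=\frac bk,\qquad \ti=\frac1w\sum_nc_n\tau_n^2,\qquad \lambda=\frac1{\ti}\Big(\frac wb-1\Big).\label{defs}
\end{equation}
For SFA with one current, $\ti=\tau_1$ and $\lambda=\gamma_1/\tau_s-1/\tau_1$. A stimulus with the shape of the bump then equals $\tau_su/\ts$, so these are the quantities of Ref.~\cite{FWMW}. For STD our definition gives $\ti=\tau_d$.

\section{Intrinsic Behavior}

The bounds below rest on two facts, both proved in Appendix~\ref{app:bound}. First, if $Z(\sigma_0)$ fails to be positive definite at some real $\sigma_0\ge0$, the field has a real eigenvalue $\sigma\ge\sigma_0$. Second, for all $\sigma\ge0$,
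\begin{equation}
(q',Z(\sigma)q')\le k+b\sigma-\frac{w\sigma}{1+\sigma\ti}.\label{jensen}
\end{equation}

Without a stimulus $k=0$, and the right hand side vanishes at $\sigma=\lambda$. Therefore a free bump with $\lambda>0$ has an odd mode that grows at a rate of at least $\lambda$. Thus $\lambda$ keeps its meaning as a measure of the drift instability in the untruncated dynamics.

\section{Extrinsic Behavior}

We decode position by template matching, that is, by maximizing $\int q(x,t)I(x-z)\,dx$ over $z$. To first order, $\delta z=-(I',\delta q)/k$. A displaced stimulus has $\delta I=-I'z_I$, so the transfer function from $z_I$ to $z$ is
\begin{equation}
H(\sigma)=(I',Z(\sigma)^{-1}I')/k .\label{H}
\end{equation}
The steady response to $z_I=vt$ is $z=H(0)vt+H'(0)v$. By Eq.~(\ref{ward}), $H(0)=1$ and $H'(0)=-(q',Z'(0)q')/k$. Hence
\begin{equation}
\ta=\frac{w-b}{k}=\ts\ti\lambda .\label{law}
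\end{equation}
With the definitions (\ref{defs}), Eq.~(\ref{old}) is therefore exact for stimuli of any strength and any even shape, at any distance from the phase boundary. Explicitly,
\begin{align}
\text{SFA:}\quad \ta&=\Big(\sum_n\gamma_n\tau_n-\tau_s\Big)\frac{(r',u')}{(r',I')},\label{sfa}\\
\text{STD:}\quad \ta&=\frac{\big(q',[\tau_d(1-p)-\tau_s]\,u'\big)}{(q',I')},\\
\text{IFL:}\quad \ta&=\frac{\tau_p|J_{\rm fb}/J_{\rm ff}|\,(r_p',p')-\tau_s(r_u',u')}{(r_u',I')}.
\end{align}

For SFA, the line of zero anticipation is $\sum_n\gamma_n\tau_n=\tau_s$ for every stimulus, and it coincides exactly with the onset of spontaneous motion. For STD and IFL, the line moves with the stimulus only because the static profile changes. For a free bump with STD, a sign-changing sum of the same kind governs the diffusion constant \cite{Seeholzer}.

The readout has a simple meaning for single cells. If slow motion advances the output tuning curve of the cell at $x$ by a time $\tau(x)$, then $\ta$ is the average of $\tau(x)$ with weight $q'I'$.

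\section{Limits of Anticipation}

\subsection{The General Limit}

In a stable state $Z(\sigma)$ is positive definite for all $\sigma\ge0$. In particular $k=(q',Kq')>0$. Multiplying Eq.~(\ref{jensen}) by $(1+\sigma\ti)/k$ and using Eq.~(\ref{law}), we find
\begin{equation}
\Pi(\sigma)\equiv1+(\ti-\ta)\,\sigma+\tau_0^2\sigma^2>0\qquad(\sigma\ge0).\label{Pi}
\end{equation}
Setting $\sigma=1/\tau_0$ shows that \emph{every stable reciprocal field satisfies}
\begin{equation}
\ta<\tm\equiv\ti+2\sqrt{\ti\ts}.\label{ceiling}
\end{equation}
An equivalent form is $\lambda\ts<1+2\sqrt{\ts/\ti}$. The linear growth with $\ts$ suggested by Eq.~(\ref{old}) at fixed $\lambda>0$ must therefore end in an instability. Even if $\lambda$ is retuned for each stimulus, the lead can grow only as $\sqrt{\ts}$.

\subsection{One Layer}

A single layer with SFA obeys a stronger limit, which does not involve the stimulus. In the moving phase, let $\omega>0$ solve $\sum_n\gamma_n\tau_n/(1+\omega^2\tau_n^2)=\tau_s$. Appendix~\ref{app:one} shows that stability implies
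\begin{equation}
\ta<\frac{\sum_n\gamma_n\tau_n^3/(1+\omega^2\tau_n^2)}{\sum_n\gamma_n\tau_n^2/(1+\omega^2\tau_n^2)}\le\max_n\tau_n \label{one}
\end{equation}
for every coupling, gain function and stimulus. Stable Gaussian models come arbitrarily close to the first bound. With one current it reads $\ta<\ti$, which removes the ansatz from the limit implied by Ref.~\cite{Li}.

\subsection{Two Layers}

The square root in Eq.~(\ref{ceiling}) is nevertheless needed. In Appendix~\ref{app:two} we construct pairs of weakly coupled Gaussian layers with SFA and a common adaptation time $\ti$. For every $d<2$ close enough to 2, and all sufficiently large $\ts/\ti$, the construction gives a network that is stable in all modes and has
\begin{equation}
\ta=d\sqrt{\ti\ts}.\label{sharp}
\end{equation}
Thus both the exponent and the factor 2 in Eq.~(\ref{ceiling}) are optimal.

One layer of the pair is in the moving phase and supplies the lead. The other is in the static phase and absorbs the oscillation that would destroy tracking, like a tuned vibration absorber \cite{DenHartog}. The pair is a stable system with indefinite damping, a possibility known in mechanics \cite{Freitas}.

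The signs of the inputs and couplings are unrestricted in this family. Appendix~\ref{app:two} also gives a network with excitatory couplings and an excitatory input to one layer only. It has $\ta=\sqrt{\ti\ts/60}$, which still exceeds any multiple of $\ti$ for weak enough stimuli.

\section{Noise Response}

\subsection{The Cost of Approaching the Limit}

Add weak white noise $\xi$ to the input $I$, with $\av{\xi(x,t)\xi(x',t')}=\mathcal C(x,x')\delta(t-t')$. The input then carries Fisher information about $z_I$ at the rate
\begin{equation}
\mathcal F=\sup_\varphi\frac{(\varphi,I')^2}{(\varphi,\mathcal C\varphi)}.\label{F}
\end{equation}
For SFA with a bump-shaped stimulus and the displacement noise of temperature $T$ used in Ref.~\cite{FWMW}, $1/\mathcal F=2T\ts^2$.

As derived in Appendix~\ref{app:bound}, the linear fluctuations of \emph{every stable reciprocal field satisfy}
\begin{equation}
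\mathcal F\av{\delta z^2}\,(\tm-\ta)^2\ge\frac{2(\tau_0+\ti)^2}{\tau_0}\ge2\tau_0 .\label{fri}
\end{equation}
This gives Eq.~(\ref{main}). The two-layer networks of Appendix~\ref{app:two} bring the left hand side, divided by $\tau_0$, arbitrarily close to 2 while $\ta/\tm\to1$. Both the power of the divergence and its coefficient are therefore optimal.

\subsection{An Exact Relation}\label{sec:exact}

We now return to Eq.~(\ref{dyn}) and drop both reciprocity and inversion symmetry. The readout, the stimulus, its speed and the strength of the white noise are arbitrary.

Let $\pi$ be the stationary distribution in the frame of the stimulus. Let $\psi[X]$ be the logarithmic derivative of $\pi$ under translation, so that $\av{\psi O}=\partial_a\av{O[T_aX]}|_{a=0}$ for any observable $O$. It is determined by the stationary fluctuations alone. Every readout has $\av{\psi\,\delta z}=1$. Its variance is therefore at least the Cram\'er--Rao value $1/\av{\psi^2}$, with equality only if $\delta z$ equals
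\begin{equation}
\hat z\equiv\psi/\av{\psi^2}.
\end{equation}
For weak noise, $\hat z$ is the optimal linear decoder of the full state.

Under the regularity and mixing conditions stated in Appendix~\ref{app:exact},
\begin{equation}
\ta=-\frac{1}{\av{\hat z^2}}\int_0^\infty\av{\delta z(t)\,\hat z(0)}\,dt .\label{exact}
\end{equation}
The method is that of steady-state response theory \cite{Agarwal,Prost}, and integrals of this type appear as friction coefficients under slow driving \cite{Sivak,Mandal}. Translational invariance makes the relation valid at finite speed, and allows $\psi$ to be found without perturbing the field.

Let $\hat\tau$ be the integrated autocorrelation time of $\hat z$. It is proportional to a power spectrum at zero frequency and cannot be negative. By Eq.~(\ref{exact}), a readout that attains the Cram\'er--Rao bound has $\ta=-\hat\tau$. \emph{An efficient readout lags by exactly its own correlation time, whatever the feedback mechanism.} For any other readout,
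\begin{equation}
(\ta+\hat\tau)^2\le\big(\av{\delta z^2}-\av{\hat z^2}\big)\big(\av{\chi^2}-\hat\tau^2\av{\psi^2}\big),\qquad\chi\equiv\partial_v\ln\pi ,\label{excess}
\end{equation}
so anticipation always requires excess variance.

As a check, consider the Gaussian SFA model with one current and weak displacement noise $\eta$, where $\av{\eta(t)\eta(t')}=2T\delta(t-t')$. The shift modes form an invariant subspace (Appendix~\ref{app:two}). The position $y$ of the inhibitory profile obeys
\begin{equation}
\tau_0^2\ddot y+(\ti-\ta)\dot y+y=z_I+\ts\eta,\qquad z=y+\ti\dot y .
\end{equation}
Since $\av{y\dot y}=0$, the efficient readout is $y$. Its lag and its correlation time both equal $\ti-\ta$, as required. The separation $\varepsilon=z-y$ has
\begin{equation}
\frac{\av{\varepsilon^2}}{T}=\frac{\ts\ti}{\ti-\ta}.
\end{equation}
For $-\ta\gg\ti$ this is the static branch of the noise relation in Ref.~\cite{FWMW}. With the stimulus present, the divergence occurs at the largest stable lead.

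\subsection{A Sum Rule Near the Phase Boundary}\label{sec:sum}

Near the onset of spontaneous motion, the FRR can be written in terms of the observed position alone. Consider any translationally invariant field whose only soft modes are the position and the velocity of the bump. If the free bump at the phase boundary receives a brief kick from a displaced stimulus, its linear response approaches a straight line,
\begin{equation}
\delta z(t)\propto t+\tau_* .\label{kick}
\end{equation}
This defines a time $\tau_*$ that does not depend on the stimulus strength.

Let $\tau_{\rm cor}=\int_0^\infty\av{\delta z(t)\delta z(0)}dt/\av{\delta z^2}$ be measured under weak noise in a stable tracking state. Appendix~\ref{app:sum} shows that
\begin{equation}
\ta+[1+o(1)]\,\tau_{\rm cor}=\tau_*+o(1)\label{sum}
\end{equation}
as the stimulus strength, its speed and the distance to the phase boundary tend to zero. Their ratios may be arbitrary, and the coefficients do not depend on the structure of the noise.

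Hence the anticipation time of such a field is asymptotically at most $\tau_*$. For SFA, $\tau_*=\sum_n\gamma_n\tau_n^3/\sum_n\gamma_n\tau_n^2$, in agreement with Eq.~(\ref{one}) as $\omega\to0$. The networks of Eq.~(\ref{sharp}) escape this limit because they have four soft modes.

\section{Conclusion}

The three standard mechanisms of anticipation share a symmetric response operator, Eq.~(\ref{Z}). Together with translational invariance, it makes the relation between anticipation and intrinsic mobility exact at any stimulus strength. It also determines how far that relation can be exploited. Stable anticipation is limited by $\ti+2\sqrt{\ti\ts}$, and Eq.~(\ref{fri}) gives the least noise with which the limit can be approached.

The results constrain the interpretation of experiments. A speed-independent lead longer than the slowest adaptation time cannot come from one symmetric layer with linear SFA, though it can come from two. Near the phase boundary of a field with two soft modes, any gain in anticipation time should be matched by an equal loss in correlation time.

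The bounds (\ref{ceiling}) and (\ref{fri}) concern slow stimuli, reciprocal fields and the template readout, and their constants are approached for $\ts\gg\ti$. Fast stimuli and nonreciprocal circuits are covered by Eqs.~(\ref{exact}) and (\ref{excess}), but we have not found a limit for them in terms of the time constants alone.

\appendix

\section{Reciprocal Form of the Example Models}\label{app:rec}

Odd perturbations do not change $\mathcal N$ to first order, so $\delta r=g\,\delta u$. We use the norm $\|\delta q\|^2=\int\delta q^2/g\,dx$. Statements about $Z$ then refer to the bounded operator $g^{1/2}Zg^{1/2}$ on odd square-integrable functions. The operator $g^{1/2}Jg^{1/2}$ is Hilbert--Schmidt.

\emph{SFA.} Here $\delta p_n=\gamma_n\delta u/(1+\sigma\tau_n)$. Using $1/(1+\sigma\tau)=1-\sigma\tau/(1+\sigma\tau)$, we obtain Eq.~(\ref{Z}) with
\begin{equation}
K=\frac{1+\sum_n\gamma_n}{g}-J,\qquad B=\frac{\tau_s}{g},\qquad C_n=\frac{\gamma_n}{g}.
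\end{equation}
Since $q'=gu'$, Eq.~(\ref{sfa}) follows.

\emph{STD.} At the steady state $\tau_d\beta r=(1-p)/p$. The perturbations obey $(1+\sigma\tau_d)\delta p=-\tau_d\beta\,\delta q$ and $\delta q=pg\,\delta u+r\,\delta p$. Hence
\begin{equation}
\delta u=\frac{1+\sigma\tau_dp}{p^2g\,(1+\sigma\tau_d)}\,\delta q .
\end{equation}
We substitute this into $(1+\sigma\tau_s)\delta u-J\delta q=\delta I$ and use
\begin{equation}
\frac{(1+\sigma\tau_s)(1+\sigma\tau_dp)}{1+\sigma\tau_d}
=1+\sigma\tau_sp-(1-p)\Big(1-\frac{\tau_s}{\tau_d}\Big)\frac{\sigma\tau_d}{1+\sigma\tau_d}.
\end{equation}
There is a single time $\tau_1=\tau_d$, and
\begin{equation}
K=\frac1{p^2g}-J,\qquad B=\frac{\tau_s}{pg},\qquad C_1=\Big(1-\frac{\tau_s}{\tau_d}\Big)\frac{1-p}{p^2g}.
\end{equation}
With $q'=p^2gu'$, this gives $w-b=(q',[\tau_d(1-p)-\tau_s]u')$.

\emph{IFL.} Let $g_p$ be the gain of the hidden layer. Let $e_n$ be an orthonormal basis of odd eigenfunctions of $W=g_p^{1/2}Jg_p^{1/2}$, with eigenvalues $\rho_n$. Our assumption means that $\max_n\rho_n<1$. In the Gaussian model this maximum is the recurrent share of the input to the hidden layer, by the spectrum in Appendix~\ref{app:two}, and so it is below 1. The hidden response is
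\begin{equation}
\delta r_p=J_{\rm ff}\,g_p^{1/2}(1+\sigma\tau_p-W)^{-1}g_p^{1/2}J\,\delta q .\label{hidden}
\end{equation}
With $\varphi_n=Jg_p^{1/2}e_n$, we obtain Eq.~(\ref{Z}) with
\begin{equation}
\tau_n=\frac{\tau_p}{1-\rho_n},\quad
C_n=\frac{|J_{\rm fb}J_{\rm ff}|}{1-\rho_n}\,\varphi_n(\varphi_n,\cdot\,),\quad
B=\frac{\tau_s}{g},\quad K=\frac1g-J+\sum_nC_n .
\end{equation}
At $\sigma=0$, Eq.~(\ref{hidden}) maps $q'$ to $r_p'$. Therefore
\begin{equation}
w=\tau_p|J_{\rm fb}J_{\rm ff}|\int\big[(1-W)^{-1}g_p^{1/2}Jq'\big]^2dx=\tau_p|J_{\rm fb}/J_{\rm ff}|\,(r_p',p').
\end{equation}

In each model the eliminations are invertible for ${\rm Re}\,\sigma\ge0$. In that half-plane, $\sigma$ belongs to the odd spectrum of the field exactly when $Z(\sigma)$ is not invertible.

\section{Stability and the Fluctuation Bound}\label{app:bound}

For real $\sigma\ge0$, $Z(\sigma)$ is symmetric and continuous in norm. It is positive definite for large $\sigma$, because $Z(\sigma)\ge K-\sum_nC_n+\sigma B$. If it is not positive definite at $\sigma_0$, the lowest point of its spectrum must vanish at some $\sigma\ge\sigma_0$. This is the standard continuity argument for self-adjoint pencils \cite{Markus}. In our models, $Z(\sigma)$ is a strictly positive multiplication operator plus a compact one, so this point is an eigenvalue.

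The function $\tau\mapsto1/(1+\sigma\tau)$ is convex. Jensen's inequality with weights $c_n\tau_n/w$ gives
\begin{equation}
\sum_n\frac{c_n\tau_n}{1+\sigma\tau_n}\ge\frac{w}{1+\sigma\ti},
\end{equation}
which proves Eq.~(\ref{jensen}).

Now let the state be stable and $\sigma>0$. Since $Z(\sigma)$ is positive definite, the Cauchy--Schwarz inequality gives $k^2=(q',I')^2\le(q',Zq')(I',Z^{-1}I')$. Combining this with Eqs.~(\ref{jensen}) and (\ref{H}),
\begin{equation}
H(\sigma)\ge\frac{k}{(q',Z(\sigma)q')}\ge\frac{1+\sigma\ti}{\Pi(\sigma)}.\label{Hlow}
\end{equation}

The linear response to noise has the form $\delta z(t)=-\int_0^\infty(\varphi_{t'},\xi(t-t'))\,dt'$. The same kernel describes the response to $\delta I=-I'z_I$, so $h(t)=(\varphi_t,I')$ has Laplace transform $H$. Using Eq.~(\ref{F}), and then the Cauchy--Schwarz inequality in time,
\begin{equation}
\mathcal F\av{\delta z^2}=\mathcal F\int_0^\infty(\varphi_t,\mathcal C\varphi_t)\,dt\ge\int_0^\infty h^2dt\ge2\sigma H(\sigma)^2 .\label{var}
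\end{equation}
At $\sigma=1/\tau_0$ we have $\Pi=(\tm-\ta)/\tau_0$. Equation~(\ref{Hlow}) then gives $H\ge(\tau_0+\ti)/(\tm-\ta)$, and Eq.~(\ref{fri}) follows. The first inequality in Eq.~(\ref{var}) is an equality for jitter of the stimulus position, $\xi\propto I'$.

\section{A Single Layer with Adaptation}\label{app:one}

For one layer with SFA,
\begin{equation}
Z(\sigma)=K+\phi(\sigma)B,\qquad
\phi(\sigma)=\sigma-\sum_n\frac{\gamma_n}{\tau_s}\frac{\sigma\tau_n}{1+\sigma\tau_n}.
\end{equation}
Let $\kappa_0$ be the lowest point of the spectrum of $B^{-1/2}KB^{-1/2}$. The variational principle gives $\kappa_0\le k/b=1/\ts$. Stability requires that $\kappa_0>0$, and that $\phi+\kappa_0$ have no zero with ${\rm Re}\,\sigma\ge0$.

In the moving phase $\phi'(0)<0$. For $\kappa>0$, separating real and imaginary parts shows that $\phi+\kappa$ can vanish on the imaginary axis only at $\pm i\omega$, with $\omega$ as in Eq.~(\ref{one}). It does so only when $\kappa$ equals
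\begin{equation}
\kappa_H=\frac{\omega^2}{\tau_s}\sum_n\frac{\gamma_n\tau_n^2}{1+\omega^2\tau_n^2}.
\end{equation}
The zeros depend continuously on $\kappa$. Their number in the right half-plane is therefore constant on $(0,\kappa_H)$ and on $(\kappa_H,\infty)$. For small $\kappa$ there is a positive zero, because $\phi$ takes negative values and $\phi(+\infty)=+\infty$. For $\kappa>\sum_n\gamma_n/\tau_s$ there is no zero in the closed right half-plane, because $|\sigma\tau_n/(1+\sigma\tau_n)|\le1$ there.

The odd modes are thus stable exactly when $\kappa_0>\kappa_H$. In that case $\ta=-\phi'(0)\ts<-\phi'(0)/\kappa_H$. The equation for $\omega$ gives
\begin{equation}
-\phi'(0)=\frac{\omega^2}{\tau_s}\sum_n\frac{\gamma_n\tau_n^3}{1+\omega^2\tau_n^2},
\end{equation}
and Eq.~(\ref{one}) follows.

\section{Networks That Approach the Limits}\label{app:two}

\subsection{Exact Spectrum of Gaussian Layers}

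Consider SFA layers $i$ with a common adaptation time $\tau>\tau_s$ and strengths $\gamma={\rm diag}(\gamma_i)$. Let $r_i=u_i^2/\mathcal N_i$, $\mathcal N_i=1+\nu_i\int u_i^2dx$, and $J_{ij}(x)=J^0_{ij}e^{-x^2/2a^2}/(\sqrt{2\pi}a)$.

Choose any matrix $\mathsf M={\rm diag}(m_i)>0$ and any symmetric matrix $\mathsf K$. Let $e$ be the vector of ones, and put
\begin{equation}
\begin{gathered}
u_i=m_i^{1/3}e^{-x^2/4a^2},\qquad \mu=1+\gamma-\tau_s\mathsf M^{-1}\mathsf K,\\
J^0_{ij}=\frac{4\sqrt2\,m_i\mu_{ij}}{(m_im_j)^{2/3}},\qquad I_i=\tau_s(\mathsf M^{-1}\mathsf Ke)_i\,u_i .
\end{gathered}
\end{equation}
Fix $\nu_i$ so that $\mathcal N_i=4$. Then $J^0$ is symmetric and $J_{ij}r_j=\mu_{ij}u_i$ for each pair $i,j$. The profiles $u_i$ are therefore exactly stationary. Up to a common factor,
\begin{equation}
k=e^T\mathsf Ke,\qquad b=e^T\mathsf Me,\qquad w=(\tau/\tau_s)\,e^T\mathsf M\gamma e .\label{kbw}
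\end{equation}

For a perturbation $\delta u_i=u_i\varphi_i$ of either parity, completing the square gives
\begin{equation}
J_{ij}\,\delta r_j=\mu_{ij}u_i\,\Theta\varphi_j,\qquad
\Theta\varphi(x)=2\int\frac{dx'}{\sqrt\pi a}\,e^{-(x'-x/2)^2/a^2}\varphi(x')-\tfrac32\bar\varphi ,
\end{equation}
where $\bar\varphi$ is the mean with weight $e^{-x^2/2a^2}$. The integral is the Mehler operator. With weight $e^{-3x^2/4a^2}$ it is compact, and it has a complete set of Hermite eigenfunctions with eigenvalues $2^{-l}$, $l\ge0$. The last term has constant functions as its range, so it changes only the eigenvalue with $l=0$.

Thus $\Theta$ has the simple eigenvalue $\theta=1$ for the shift $\varphi=x$, and the rest of its spectrum lies in $[0,\frac12]$, in agreement with Ref.~\cite{Fung2010}. For each $\theta$, the eigenvalues of the field are the values of $\sigma$ at which
\begin{equation}
\mathsf M\Big[1+\sigma\tau_s+\frac{\gamma}{1+\sigma\tau}-\theta\mu\Big]\label{char}
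\end{equation}
is singular. For ${\rm Re}\,\sigma\ge0$, the Hermitian part of this matrix is at least $\mathsf M[1-\theta(1+\gamma)]+\theta\tau_s\mathsf K$. If $\mathsf K>0$ and $0<\gamma_i<1$, all modes other than the shifts are therefore stable.

For one layer with several currents, the same construction applies with $\gamma=\sum_n\gamma_n$. The characteristic equation becomes $\phi(\sigma)+1/\ts+(1-\theta)\mu/\tau_s=0$. Since $\tau_s\kappa_H<\gamma$, we have $\mu>0$ when $1/\ts$ is just above $\kappa_H$. By Appendix~\ref{app:one} all modes are then stable, which shows that the first bound in Eq.~(\ref{one}) is approached.

\subsection{Realizing a Quadratic Pencil}

Let $P(\zeta)=\mathsf M\zeta^2+\hat D\zeta+\hat K$ be a real symmetric $2\times2$ pencil. Suppose that $\mathsf M$ and $\hat D$ are diagonal, that $\mathsf M$ and $\hat K$ are positive definite, and that all zeros of $\det P$ have negative real parts. For small $\Omega>0$, choose
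\begin{equation}
\mathsf K=\tau\Omega^2\hat K,\qquad\gamma=\tau_s\big(\tau^{-1}-\Omega\,\mathsf M^{-1}\hat D\big).
\end{equation}
Then $0<\gamma_i<1$. With $\sigma=\Omega\zeta$ and $\theta=1$, the matrix (\ref{char}) equals
\begin{equation}
\frac{\tau_s\tau\Omega^2}{1+\sigma\tau}\big[P(\zeta)+\tau\Omega\,\zeta\hat K\big].
\end{equation}
The network is therefore stable for all small $\Omega$. It has $\ti=\tau$, and Eq.~(\ref{kbw}) gives
\begin{equation}
\tau_0^2=\frac{e^T\mathsf Me}{\Omega^2\,e^T\hat Ke},\qquad
\frac{\ta}{\tau_0}=\frac{-e^T\hat De}{\sqrt{(e^T\mathsf Me)(e^T\hat Ke)}}.\label{ratio}
\end{equation}
Its transfer function is
\begin{equation}
H=(1+\tau\Omega\zeta)\,\frac{e^T\hat K\,[P(\zeta)+\tau\Omega\zeta\hat K]^{-1}\hat Ke}{e^T\hat Ke}.\label{Htwo}
\end{equation}

For example, take
\begin{equation}
P=\begin{pmatrix}4\zeta^2-\zeta+4&-1\\-1&\zeta^2+\frac12\zeta+1\end{pmatrix},\qquad
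\det P=4\zeta^4+\zeta^3+\tfrac{15}2\zeta^2+\zeta+3 .
\end{equation}
The nontrivial Hurwitz determinants are $7/2$ and $1/2$, so the pencil is stable. The couplings are excitatory, and $\hat Ke=(3,0)^T$ means that only the first layer is stimulated. Equation~(\ref{ratio}) gives $\ta=\tau_0/\sqrt{60}$.

\subsection{Optimality of the Constants}

Let $\Delta(\zeta)=\sum_{l=0}^4\Delta_l\zeta^l$ have positive coefficients and all its zeros in the open left half-plane. Write $d=2\cos\vartheta$ and $\zeta_0=e^{i\vartheta}$, with $\vartheta>0$ small. Since $\zeta_0$ is not real, there are real $\alpha_1,\alpha_2$ such that $\zeta_0(\alpha_1+\alpha_2\zeta_0)=i\sqrt{\Delta(\zeta_0)}$. Define a symmetric pencil by
\begin{equation}
P_{11}=\zeta^2-d\zeta+1,\qquad P_{12}=\zeta(\alpha_1+\alpha_2\zeta),\qquad
P_{22}=\frac{\Delta+P_{12}^2}{P_{11}} .
\end{equation}
The last numerator vanishes at $\zeta_0$ and $\bar\zeta_0$. Hence $P_{22}$ is a real quadratic, and $\det P=\Delta$. The coefficient matrices of $\zeta^2$ and $\zeta^0$ have first entry 1 and determinants $\Delta_4$ and $\Delta_0$, so they are positive definite. As $\vartheta\to0$,
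\begin{equation}
\alpha_2\sin\vartheta\to\sqrt{\Delta(1)},\qquad\alpha_1/\alpha_2\to-1 .\label{alpha}
\end{equation}

A real congruence diagonalizes the coefficients of $\zeta^2$ and $\zeta$ together. The vector $(1,0)^T$ could lie along one of the new axes only if $\alpha_1=-d\alpha_2$, which Eq.~(\ref{alpha}) excludes for small $\vartheta$. We may therefore rescale the new axes so that this vector becomes $e$. The pencil now has the form required above, with $e^TPe=\zeta^2-d\zeta+1$. Equation~(\ref{ratio}) gives $\tau_0=1/\Omega$ and $\ta=d\tau_0$, proving Eq.~(\ref{sharp}).

For stimulus jitter, Parseval's theorem gives
\begin{equation}
\tau_0\mathcal F\av{\delta z^2}=\int_{-\infty}^\infty\frac{dy}{2\pi}\,|H|^2_{\zeta=iy}.
\end{equation}
As $\Omega\to0$, Eq.~(\ref{Htwo}) tends to $P_{22}/\Delta$, with $P_{22}$ taken in the original axes, and $(\tm-\ta)/\tau_0\to2-d$. Comparing coefficients,
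\begin{equation}
P_{22}=\Delta_0+(\Delta_1+d\Delta_0)\zeta+(\Delta_4+\alpha_2^2)\zeta^2 .
\end{equation}
By Eq.~(\ref{alpha}), $(2-d)P_{22}/\Delta\to\Delta(1)\zeta^2/\Delta(\zeta)$ as $d\to2$. Both limits hold in the mean square on the imaginary axis, because the functions are strictly proper and their denominators stay stable.

Finally take $\Delta=(\zeta+\epsilon)^2(\zeta+1)(1+\epsilon\zeta)$ and let $\epsilon\to0$. By dominated convergence, the three successive limits give
\begin{equation}
\frac{\mathcal F\av{\delta z^2}(\tm-\ta)^2}{\tau_0}\to\int_{-\infty}^\infty\frac{dy}{2\pi}\frac{4}{1+y^2}=2 .
\end{equation}
This is the constant in Eq.~(\ref{fri}).

\section{Response at Arbitrary Noise}\label{app:exact}

In the frame of the stimulus, the drift in Eq.~(\ref{dyn}) gains the term $v\,\partial_xX$. We take the noise covariance in this frame to be independent of $t$ and $v$, as it is for homogeneous noise and for stimulus jitter. The Markov generator is then
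\begin{equation}
\mathcal L_v=\mathcal L_0-v\mathcal D,\qquad\mathcal DO[X]=\partial_aO[T_aX]\big|_{a=0}.
\end{equation}

We assume the usual conditions of steady-state response theory:
\begin{enumerate}
\item[(i)] Stationary averages may be differentiated with respect to $a$ and $v$. The logarithmic derivatives $\psi$ and $\chi$, and the readout $z$, have finite variance.
\item[(ii)] Smooth functionals form a core of $\mathcal L_v$, and $e^{t\mathcal L_v}\delta z$ decays integrably in $L^2(\pi)$.
\end{enumerate}
On a ring, where position is defined only locally, $z$ may be any observable calibrated by $\av{\mathcal Dz}=1$.

Stationarity means that $\av{\mathcal L_vO}=0$ for every smooth $O$. Differentiating with respect to $v$ gives
\begin{equation}
\av{\chi\,\mathcal L_vO}=\av{\mathcal DO}=\av{\psi O}.
\end{equation}
By (i) and (ii), the equality of the outer terms extends to the whole domain of $\mathcal L_v$. Choose $O=\int_0^\infty e^{t\mathcal L_v}\delta z\,dt$, so that $\mathcal L_vO=-\delta z$. Then
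\begin{equation}
\ta=\av{\chi\,\delta z}=-\int_0^\infty\av{\delta z(t)\,\psi(0)}\,dt .
\end{equation}
Since $\psi=\hat z/\av{\hat z^2}$, this is Eq.~(\ref{exact}).

Applying the same result to $\hat z$, for which we also assume (ii), gives $\av{\chi\hat z}=-\hat\tau$. Hence $\chi_\perp=\chi+\hat\tau\psi$ is uncorrelated with $\hat z$, and
\begin{equation}
\ta+\hat\tau=\av{\chi_\perp(\delta z-\hat z)}.
\end{equation}
The two factors have variances $\av{\chi^2}-\hat\tau^2\av{\psi^2}$ and $\av{\delta z^2}-\av{\hat z^2}$. The Cauchy--Schwarz inequality gives Eq.~(\ref{excess}).

\section{The Critical Regime}\label{app:sum}

Write $I^{\rm ext}=AE(x)$, with a fixed shape $E$. A noiseless tracking state solves $F[X]+vX'+AE=0$. Let $L$ be the linearization in the moving frame. Differentiating with respect to $x$ and $v$ gives
\begin{equation}
LX'=-AE',\qquad L\,\partial_vX=-X' .
\end{equation}
Linearize the readout as $\delta z=-\ell(\delta X)$, where $\ell(X')=1$. Define $G(\sigma)=\ell[(\sigma-L)^{-1}E']$. Then $AG(0)=1$ and $AG'(0)=\ell(L^{-1}X')=\ta$. Hence $\ta=G'(0)/G(0)$ exactly.

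Consider stable tracking states that converge to the free bump at the phase boundary. By two soft modes we mean the following. Exactly two eigenvalues of $L$ tend to zero, the remaining dynamics is uniformly exponentially damped, and the resolvent converges on a small circle $|\sigma|=R$. At $v=0$, $L$ converges in norm. These properties then follow from perturbation theory \cite{Kato} whenever the critical bump has a double zero eigenvalue and is otherwise stable. For $v\ne0$ we take them as hypotheses.

Let the soft eigenvalues be the zeros of $Q(\sigma)=\sigma^2+\Gamma\sigma+\Omega^2$. Stability gives $\Gamma>0$ and $\Omega^2>0$. The function $N=QG$ is analytic for $|\sigma|\le R$, and
\begin{equation}
\ta=\frac{N'(0)}{N(0)}-\frac{\Gamma}{\Omega^2}.\label{poles}
\end{equation}
By Cauchy's formula, $N$ converges inside the circle, with its derivatives, to $\sigma^2G_c(\sigma)$. Here $G_c$ belongs to the critical bump. Equation~(\ref{kick}) states that $G_c=N_0(\sigma^{-2}+\tau_*\sigma^{-1})+O(1)$, where $N_0\ne0$ expresses that the kick sets the bump in motion. Therefore $N'(0)/N(0)\to\tau_*$.

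For SFA with a readout based on $u$, the singular part of $G_c$ is proportional to that of $1/\phi(\sigma)$. Expanding $\phi$ at $\phi'(0)=0$ gives the value of $\tau_*$ quoted in Sec.~\ref{sec:sum}.

Now add the noise $\Sigma\dot W$, where $\dot W$ is standard white noise and $\Sigma$ is bounded. The spectrum of $\delta z$ is
\begin{equation}
S(\omega)=\frac{\|m(i\omega)\|^2}{|Q(i\omega)|^2},\qquad m(\sigma)=Q(\sigma)\,\ell(\sigma-L)^{-1}\Sigma .
\end{equation}
Like $N$, the function $m$ is analytic and converges inside the circle. We require its limit $m_c$ to be nonzero at $\sigma=0$, which means that the noise also sets the critical bump in motion.

The function $\Gamma\Omega^2/(\pi|Q(i\omega)|^2)$ has unit integral and concentrates at $\omega=0$. Frequencies with $|\omega|>R/2$ make a bounded contribution to the variance. It follows that $2\Gamma\Omega^2\av{\delta z^2}\to\|m_c(0)\|^2$, and hence
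\begin{equation}
\tau_{\rm cor}=\frac{S(0)}{2\av{\delta z^2}}=[1+o(1)]\frac{\Gamma}{\Omega^2}.
\end{equation}
Together with Eq.~(\ref{poles}), this proves Eq.~(\ref{sum}).

\end{document}
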